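# Three-dimensional transonic shocks for the steady Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that transonic shocks of the full steady Euler–Poisson system are structurally stable under three-dimensional perturbations of the inflow, the exit pressure, the electric data and the doping profile. The nozzle is a rectangular duct or a cylindrical sector. The flows may have vorticity and variable entropy, and no point of the shock is prescribed. Shocks in an accelerating flow are stable in all short nozzles, and in nozzles of any length outside a discrete set of widths. We give a necessary and sufficient condition for stability and show that exceptional widths do occur. We also construct three-dimensional supersonic flows with vorticity, solving a problem posed by Wang and Zhang.

## 1. Introduction

The steady Euler–Poisson system for a polytropic gas is

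$$
\begin{gathered}
\operatorname{Div}(\rho\mathbf u)=0,\qquad \operatorname{Div}(\rho\mathbf u\otimes\mathbf u)+\operatorname{Grad}p=\rho\operatorname{Grad}\Phi,\\
\operatorname{Div}(\rho\mathbf uK)=0,\qquad \operatorname{Div}\operatorname{Grad}\Phi=\rho-b .
\end{gathered}\tag{1}
$$

Here $\gamma>1$ and
$$p=e^S\rho^\gamma,\quad c^2=\gamma p/\rho,\quad h=\frac{c^2}{\gamma-1},\quad T=\frac h\gamma,\quad K=\tfrac12|\mathbf u|^2+h-\Phi .$$

### 1.1 Previous results

**Transonic shocks.** Luo and Xin [15] constructed one-dimensional transonic shocks for the isentropic system. Luo, Rauch, Xie and Xin [14] proved their one-dimensional stability when the electric field at the shock is positive. Radial shocks are treated in [5, 10], and time-periodic one-dimensional shocks in [17].

Bae, Duan and Xie [3] named the multidimensional stability of such shocks as the motivation for their study of subsonic flows, and called the multidimensional transonic problem "essentially open". To my knowledge the shock problem has remained open, even in two dimensions.

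Without the Poisson coupling, three-dimensional stability was proved by Weng and Xin [21] in cylindrical sectors, and in [22, 23] for a prescribed force. In those problems the supersonic flow is found first, independently of the shock. For (1) this is impossible, because the shock acts on the upstream flow through $\Phi$.

**Supersonic flows.** Structural stability is known for two-dimensional flows [2, 20, 24], and for three-dimensional flows that are irrotational or axisymmetric [4, 16, 19]. The multiplier method of [2, 19, 20] restricts the length of the nozzle. Wang and Zhang [19, Remark 2.7] call three-dimensional supersonic flow with vorticity their "ultimate goal", and leave it open because of a loss of derivatives.

### 1.2 Setting

The nozzle is $(x_0,x_1)\times Q$, with $Q=(0,\ell_1)\times(0,\ell_2)$ and metric $dx^2+a(x)^2dy_1^2+dy_2^2$. Either $a\equiv1$ (a flat duct), or $a=x$ and $x_0>0$ (the cylindrical sector of [19]).

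Write $G=\operatorname{diag}(a^{-2},1)$ and $\mathbf u^\flat=u\,dx+\alpha\cdot dy$, so that $|\mathbf u|^2=u^2+\alpha\cdot G\alpha$. The symbols $\nabla,\operatorname{div},\operatorname{curl},\Delta$ denote the flat operators in $y$.

Fix $\vartheta\in\{0,1\}$. We prescribe
$$
\big(u,\ \alpha,\ S,\ K+(1-\vartheta)\Phi,\ \partial_x\Phi\big)\ \text{ at }x_0,\qquad (p,\Phi)\ \text{ at }x_1, \tag{2}
$$
and $\mathbf u\cdot n=\partial_n\Phi=0$ on the walls. For $\vartheta=0$ the whole fluid state is given at the entrance. For $\vartheta=1$ the entrance conditions are those of [19]. For a purely supersonic flow the exit pressure is not prescribed.

As in [19, 21], data and solutions satisfy compatibility conditions at the walls. We impose them by requiring that all functions extend, with the stated regularity, to $\mathbb T=\mathbb R^2/(2\ell_1\mathbb Z\times2\ell_2\mathbb Z)$. Scalars are even in each $y_i$, while $\alpha_i$ is odd in $y_i$ and even in the other variable. The wall conditions then hold automatically. All spaces below carry these parities.

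A **branch** is a solution depending only on $x$, with $b=\bar b>0$ constant, $\alpha=0$, and $\bar M=\bar u/\bar c\ne1$. On a branch, $\bar J=a\bar\rho\bar u>0$, $\bar S$ and $\bar K$ are constant. With $\bar E=\bar\Phi'$,
$$
(\bar M^2)'=\frac{\bar M^2}{\bar M^2-1}\Big(\frac{(\gamma+1)\bar E}{\bar c^2}+\big(2+(\gamma-1)\bar M^2\big)\frac{a'}a\Big).
$$
Thus in a flat duct, a supersonic branch has $\bar M'>0$ exactly when $\bar E>0$. Branches are real analytic, and we continue them slightly beyond their intervals.

A **background shock** consists of a supersonic branch on $I_-=[x_0,x_*]$ and a subsonic branch on $I_+=[x_*,x_1]$. They are joined by the Rankine–Hugoniot conditions and $[\bar\Phi]=[\bar E]=0$, where $[f]=f_+-f_-$.

Let $P_n$, $n\ge0$, be the Littlewood–Paley projections on $\mathbb T$. We use the Chemin–Lerner spaces [7]
$$
\|f\|_{\mathcal H^\sigma(I)}^2=\sum_n2^{2n\sigma}\|P_nf\|^2_{C(I;L^2(\mathbb T))},\qquad
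\mathcal H^\sigma_l=\{f:\ \partial_t^if\in\mathcal H^{\sigma-i},\ 0\le i\le l\}.
$$
They satisfy $C(I;H^{\sigma+1})\subset\mathcal H^\sigma\subset C(I;H^\sigma)$.

Fix an integer $m\ge3$, and $\chi\in C_c^\infty(x_0,x_1)$ equal to $1$ near $x_*$. A front $x=x_*+\xi(y)$ is flattened by $x=X(t,y)=t+\chi(t)\xi(y)$. With $U=(\rho,u,\alpha,S)$, the distance of a solution from the background is
$$
N=\|\xi\|_{H^{m+1}}+\sum_\pm\Big(\|(U_\pm-\bar U_\pm)\circ X\|_{\mathcal H^m_1(I_\pm)}+\|(\Phi_\pm-\bar\Phi_\pm)\circ X\|_{\mathcal H_2^{m+1}(I_\pm)}\Big).
$$
A weak solution with small $N$ is classical on each side, supersonic upstream and subsonic downstream, and its entropy increases across the front. For purely supersonic flows, omit $\xi$ and $I_+$.

Let $\varepsilon$ be the size of the perturbation of the data. We measure $b-\bar b$ in $C^m$, the exit potential in $H^{m+1}$, and the other data in (2) in $H^m$.

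**Definition.** A background is *structurally stable* if there are $\varepsilon_0,r,C>0$ such that, for all data with $\varepsilon\le\varepsilon_0$, problem (1)–(2) has exactly one solution with $N\le r$, and this solution satisfies $N\le C\varepsilon$.

### 1.3 Results

**Theorem A (transonic shocks).**

**(a)** *Fix a supersonic entrance state with $\bar M'(x_0)>0$. There is $L_0>0$ such that, whenever $x_0<x_*<x_1\le x_0+L_0$, the background shock is structurally stable for every $Q$.*

**(b)** *Let $\vartheta=0$. Take any background shock with $\bar M_-'(x_*)\ge0$, of any strength and in a nozzle of any length, and fix $Q$. The shock is structurally stable for the cross-section $\zeta Q$, for all $\zeta>0$ with only finitely many exceptions in each bounded interval.*

**(c)** *Fix $Q$ and a structurally stable supersonic branch on $[x_0,\hat x]$. Consider background shocks with this upstream branch, where either $x_1=\hat x$ and $x_*$ ranges over $[x',\hat x)$, or $x_*=\hat x$ and $x_1$ ranges over $(\hat x,x']$. If $\bar M_-'>0$ on the closure of the set of shock positions, then all but finitely many of these shocks are structurally stable.*

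**Theorem B (supersonic flows).** *Fix $Q$ and any supersonic branch on $[x_0,x']$. Its restriction to $[x_0,x_1]$ is structurally stable for all but finitely many $x_1\in(x_0,x']$. There is no exception with $x_1-x_0\le L_0$, where $L_0>0$ is independent of $Q$. The solutions satisfy $U\in H^m$ and $\Phi\in H^{m+1}$ in the nozzle.*

The case $a=x$, $\vartheta=1$, $m=3$ solves the problem of [19, Remark 2.7].

Both theorems rest on an exact criterion. Section 4 defines functions $D(k)$ and $D_0(k;x_1)$ of $k\in\mathbb R^2$ by a linear ODE. Put $\Lambda_Q=\frac\pi{\ell_1}\mathbb N_0\times\frac\pi{\ell_2}\mathbb N_0$.

**Theorem C.** *A background shock is structurally stable if and only if $D(k)\ne0$ for all $k\in\Lambda_Q$. A supersonic branch is structurally stable if and only if $D_0(k;x_1)\neq0$ for all $k\in\Lambda_Q$.*

**Theorem D (the exceptions are real).** *Let $a\equiv1$. For $\vartheta=0$ there is a background shock with $\bar E(x_*)>0$ that is not structurally stable for some $Q$. For each $\vartheta$, exceptional lengths occur in Theorem B for some branch and some $Q$.*

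So the one-dimensional stability condition $\bar E(x_*)>0$ is not sufficient in higher dimensions.

### 1.4 Method

The supersonic equations call for $L^2$-based spaces. In isotropic Sobolev spaces, however, the entropy carried downstream from the shock lacks half a derivative. In $\mathcal H^\sigma$, the hyperbolic, transport and elliptic estimates all hold without loss.

In suitable unknowns the problem is triangular, in the order

> potential → supersonic flow → transported quantities → subsonic flow → front,

up to terms that gain a derivative. This reduces the problem to ODEs for the Fourier modes.

Several ingredients have precedents. Subtracting the background at the displaced point is a form of Alinhac's good unknown [1]. Transporting one component of the vorticity follows Weng and Xin [21]. Reflection across the walls is used in [8]. For Euler shocks, a mode-by-mode nondegeneracy condition appears in Liu, Xu and Yuan [13].

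## 2. Linear tools

Bony's decomposition gives the standard product estimate (see [6, Chapter 2])
$$
\|fg\|_{\mathcal H^\sigma}\le C\|f\|_{\mathcal H^{\sigma'}}\|g\|_{\mathcal H^\sigma},\qquad \sigma'>1,\quad 0\le\sigma\le\sigma' .\tag{3}
$$
In particular, $\mathcal H^\sigma$ and $\mathcal H_1^\sigma$ are Banach algebras for $\sigma\ge2$.

**Lemma 1.** *Let $I=[t_0,t_1]$. Let $\mathsf S,B_1,B_2\in\mathcal H^m_1(I)$ be matrices, with $\mathsf S$ and $\mathsf SB_i$ symmetric and $\mathsf S\ge c_0>0$. Let $1\le\sigma\le m$. For $Z(t_0)\in H^\sigma$ and $F\in\mathcal H^\sigma$, the system $\partial_tZ+\sum B_i\partial_iZ=F$ has a unique solution in $\mathcal H_1^\sigma$, and*
$$\|Z\|_{\mathcal H_1^\sigma}\le C\big(\|Z(t_0)\|_{H^\sigma}+\|F\|_{\mathcal H^\sigma}\big).$$
*The constant is uniform for coefficients in bounded sets.*

*Proof.* Existence, uniqueness and the corresponding bound in $C(I;H^\sigma)$ are classical [12]. The $L^2$ energy estimate for $P_nZ$ gives
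$$
\sup_t\|P_nZ\|_{L^2}\le C\|P_nZ(t_0)\|_{L^2}+C\int_I\Big(\|P_nF\|_{L^2}+\sum_i\|[P_n,B_i]\partial_iZ\|_{L^2}\Big)dt .
$$
We also have the commutator estimate
$$\big\|2^{n\sigma}\|[P_n,B]\partial_iZ\|_{L^2}\big\|_{\ell^2}\le C\|B\|_{H^m}\|Z\|_{H^\sigma}.$$
Indeed, the $\ell^2$-valued symbol $\varphi$ of $(2^{n\sigma}P_n)_n$ satisfies
$$|\varphi(k)-\varphi(l)|\,|l|\le C\big(\langle k-l\rangle\langle l\rangle^\sigma+\langle k-l\rangle^m\langle l\rangle^{\sigma+1-m}\big),$$
and Young's inequality applies because $\langle\cdot\rangle^{1-m}$ is square summable on the dual lattice.

Multiply the energy estimate by $2^{n\sigma}$, take the $\ell^2$ norm, and use Minkowski's inequality. This bounds $Z$ in $\mathcal H^\sigma$. The equation and (3) bound $\partial_tZ$. ∎

**Lemma 2.** *Let $A,B$ be continuous on $I=[t_0,t_1]$ with $c_0\le A,B\le c_0^{-1}$, and let $|k|\ge c_0$. Consider*
$$Y_1'=|k|AY_2+F_1,\qquad Y_2'=|k|BY_1+F_2 .$$
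*Prescribe one component of $Y$ at each endpoint, and possibly a jump of $Y$ at an interior point. Call these data $\mathsf d$. There is a unique solution, and*
$$|Y(t)|\le C|\mathsf d|+C\int_Ie^{-c_0|k||t-t'|}|F(t')|\,dt',\qquad C=C(c_0,|I|).$$

*Proof.* Let $Y^l$ and $Y^r$ be nonzero homogeneous solutions satisfying the homogeneous left and right conditions, respectively. Since $A,B>0$, we may take $Y^l_1,Y_2^l\ge0$ and $Y^r_1\ge0\ge Y_2^r$ on $I$. Then $Y^l_1+Y^l_2$ grows, and $Y_1^r-Y_2^r$ decays, at exponential rate at least $c_0|k|$.

The polar angle of a homogeneous solution satisfies $\theta'=|k|(B\cos^2\theta-A\sin^2\theta)$. Hence, for some $\theta_0=\theta_0(c_0,|I|)>0$, the angle of $Y^l$ lies in $[\theta_0,\frac\pi2-\theta_0]$ on the right half of $I$. Likewise the angle of $Y^r$ lies in $[-\frac\pi2+\theta_0,-\theta_0]$ on the left half. So $Y^l$ and $Y^r$ are uniformly transversal on all of $I$. This gives uniqueness.

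A unit jump at $t'$ is produced by a multiple of $Y^l$ on the left and a multiple of $Y^r$ on the right. By transversality this solution is bounded by $Ce^{-c_0|k||t-t'|}$. Superposition finishes the proof, with boundary values treated as jumps at the endpoints. ∎

Suppose that Lemma 2 applies to every nonzero Fourier mode of a function $Y(t,y)$ with zero mean in $y$. Plancherel's and Minkowski's inequalities give
$$\|P_nY\|_{C(I;L^2)}\le C\|P_n\mathsf d\|_{L^2}+C2^{-n}\|P_nF\|_{C(I;L^2)}.$$
Therefore, with norms taken piecewise if there is a jump,
$$
\|Y\|_{\mathcal H^\sigma}\le C\big(\|\mathsf d\|_{H^\sigma}+\|F\|_{\mathcal H^{\sigma-1}}\big).\tag{4}
$$

## 3. Reformulation

### 3.1 Unknowns

In nonlinear expressions, $a$ and $G$ are evaluated at $X$. In linear expressions, all coefficients are evaluated at $t$. Put
$$\phi=\Phi-\bar\Phi_\pm(X),\qquad\kappa=K-\bar K,\qquad s=S-\bar S_\pm,$$
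and
$$
\begin{aligned}
&j=a\rho u-\bar J,&&\beta=\alpha&&\text{on }I_-,\\
&j=a\rho(u-G\alpha\cdot\nabla X)-\bar J,\quad&&\beta=\alpha+(u-\bar u_+(X))\nabla X\quad&&\text{on }I_+ .
\end{aligned}
$$
The first choice keeps $\nabla^2\xi$ out of the hyperbolic system. The second gives a vorticity equation without loss of derivatives. Set
$$Z=(j,\beta,\kappa,s),\qquad V=(\phi_\pm,Z_\pm,\xi),\qquad q=(Z,\phi,\partial_t\phi,\nabla\phi,\xi,\nabla\xi),\qquad\omega=\operatorname{curl}\beta .$$
Let $\mathcal X^\sigma$ be the space of $V$ with $\phi_\pm\in\mathcal H_2^{\sigma+1}$, $Z_\pm\in\mathcal H_1^\sigma$ and $\xi\in H^{\sigma+1}$. Its norm is written $\|V\|_\sigma$. It controls $q$ in $\mathcal H_1^\sigma$.

We write $\mathsf O_i$ for any function of $(t,q)$ that is smooth in $t$, analytic in $q$ near $0$ uniformly in $t$, and $O(|q|^i)$.

Let $\delta=\bar c^2-\bar u^2\ne0$. By the implicit function theorem, $U-\bar U(X)=(\dot\rho,\dot u,\beta,s)+\mathsf O_2$ and $p-\bar p(X)=\dot p+\mathsf O_2$, where
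$$
\dot\rho=\frac{\bar\rho\psi-\bar uj/a}{\delta},\quad
\dot u=\frac{\bar c^2j/(a\bar\rho)-\bar u\psi}{\delta},\quad
\dot p=\bar c^2\dot\rho+\bar ps,\quad \psi=\kappa+\phi-\bar hs .\tag{5}
$$
These formulas solve $a(\bar\rho\dot u+\bar u\dot\rho)=j$ and $\bar u\dot u+\bar c^2\dot\rho/\bar\rho=\psi$. By (3), $N$ and $\|V\|_m$ are comparable when either is small.

Define $g=\dot u+(\bar Ts-\kappa)/\bar u$. The coefficient of $j$ in $g$ is $d_1=\bar c^2/(a\bar\rho\delta)$. Also
$$
-\dot p=d_2j+d_3s-d_4(\kappa+\phi),\qquad d_2=\frac{\bar c^2\bar u}{a\delta},\quad d_4=\frac{\bar c^2\bar\rho}{\delta},\quad d_3=d_4\bar h-\bar p.\tag{6}
$$
On $I_-$ we have $d_1<0$. On $I_+$ all four $d_i$ are positive, since there $d_4>\bar\rho$ and $\bar\rho\bar h>\bar p$.

### 3.2 The subsonic equations

For $C^1$ flows, the fluid equations in (1) are equivalent to conservation of mass, transport of $K$ and $S$, and Crocco's equation
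$$\iota_{\mathbf u}d\mathbf u^\flat=T\,dS-dK.$$
In the coordinates $(t,y)$ we have $\mathbf u=u^t(\partial_t+w\cdot\nabla)$, where
$$u^t=(u-G\alpha\cdot\nabla X)/X_t>0,\qquad w=G\alpha/u^t .$$
Moreover $\mathbf u^\flat-\bar u(X)dX=\beta_0\,dt+\beta\cdot dy$ with $\beta_0=(u-\bar u(X))X_t$, and $\bar u(X)dX$ is closed. With $w^\perp=(-w_2,w_1)$, the equations become
$$
\begin{aligned}
&\partial_tj+\operatorname{div}\big((\bar J+j)w\big)=0,\\
&\partial_t\beta-\nabla\beta_0+\omega w^\perp-(T\nabla s-\nabla\kappa)/u^t=0,\\
&(\partial_t+w\cdot\nabla)(\kappa,s)=0 .
\end{aligned}\tag{7}
$$
The $dt$ component of Crocco's equation follows from (7) by contracting with $\mathbf u$. The linear part of (7) is
$$
\mathsf E(Z,\phi)=\big(\partial_tj+a\bar\rho\operatorname{div}(G\beta),\ \ \partial_t\beta-\nabla g,\ \ \partial_t\kappa,\ \ \partial_ts\big).
$$

Let $\Pi=\nabla\Delta^{-1}\operatorname{div}$. By parity our vector fields have zero mean, so each is determined by its curl and its image under $\Pi$. We replace the second line of (7) by its image under $\Pi$ and its curl. The curl is
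$$
(\partial_t+w\cdot\nabla)\omega=-\omega\operatorname{div}w+\nabla(T/u^t)\wedge\nabla s-\nabla(1/u^t)\wedge\nabla\kappa .\tag{8}
$$

### 3.3 The supersonic equations

Write $\mathsf D=u\partial_x+G\alpha\cdot\nabla$. In the variables $(p,u,\alpha,S)$, the principal part of the fluid equations is
$$
\frac{\mathsf Dp}{\rho c^2}+\partial_xu+\operatorname{div}(G\alpha),\qquad\rho\mathsf Du+\partial_xp,\qquad\rho G\mathsf D\alpha+G\nabla p,\qquad\mathsf DS .
$$
This system is symmetric, and the matrix multiplying $\partial_x$ is positive definite when $u>c$.

On $I_-$, the variables $(p,u,\alpha,S)$ are functions of $(x,Z,\phi)$. Changing to $Z$ and multiplying by the transposed Jacobian gives a symmetric system $A^0\partial_xZ+\sum A^i\partial_iZ=F_0$. Here $A^0>0$, and $F_0$ depends on $(x,Z,\phi,\partial_x\phi,\nabla\phi)$. After flattening it reads
$$
\partial_tZ+\sum_iB_i(t,q)\partial_iZ=F(t,q),\tag{9}
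$$
with symmetrizer $A^0-\sum A^i\partial_iX>0$.

The pair $(Z,\phi)=0$ solves (9) for every $\xi$, so the linear part of (9) does not contain $\xi$. For $\xi=0$, systems (9) and (7) coincide. Hence the linear part of (9) is also $\mathsf E(Z,\phi)$.

### 3.4 Shock conditions, Poisson equation and boundary conditions

Across the front, $\Phi$ is $C^1$. The classical shock relations [9] say that the mass flux, the tangential velocity $\alpha+u\nabla\xi$ and $K$ are continuous, and that $[S]=\Sigma(M_n^2)$. Here $M_n$ is the upstream normal Mach number, and
$$
\Sigma(z)=\log\frac{2\gamma z-\gamma+1}{\gamma+1}-\gamma\log\frac{(\gamma+1)z}{(\gamma-1)z+2},
$$
$$
\Sigma'(z)=\frac{2\gamma(\gamma-1)(z-1)^2}{z(2\gamma z-\gamma+1)((\gamma-1)z+2)}>0\qquad(z>1).
$$
These relations determine $Z_+$, and therefore the downstream state. So near the background they are equivalent to the Rankine–Hugoniot conditions. In our unknowns they read
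$$
\begin{aligned}
[j]&=-a\rho_-G\alpha_-\cdot\nabla\xi=\mathsf O_2, &\qquad [\kappa]&=0,\\
[\beta]&=(u_--\bar u_+(X))\nabla\xi=\nu\nabla\xi+\mathsf O_2, & [s]&=\mu\xi+\Theta+\mathsf O_2 ,
\end{aligned}\tag{10}
$$
where, at $x_*$,
$$
\nu=\bar u_--\bar u_+>0,\qquad\mu=\Sigma'(\bar M_-^2)(\bar M_-^2)',\qquad
\Theta=\Sigma'(\bar M_-^2)\bar M_-^2\Big(\frac{2\dot u}{\bar u}-(\gamma-1)\frac{\dot\rho}{\bar\rho}-s\Big)_- .
$$
Note that $\mu$ has the sign of $\bar M_-'(x_*)$.

Subtract the background from the Poisson equation, multiply by the volume factor $aX_t$, and write the result in divergence form. This gives
$$
\partial_t(a\partial_t\phi)+a\operatorname{div}(G\nabla\phi)-a\dot\rho=\partial_t\mathsf O_2+\operatorname{div}\mathsf O_2+\mathsf O_2-a(X)X_t(b-\bar b)(X,y).\tag{11}
$$
The condition $\Phi\in C^1$ becomes
$$
[\phi]=-[\bar\Phi](x_*+\xi)=O(\xi^2),\qquad[\partial_t\phi]=-[\bar E](x_*+\xi)=-[\bar\rho]\xi+O(\xi^2).\tag{12}
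$$

At the entrance, (2) expresses $Z(x_0)$ as an analytic function of $\phi(x_0)$ and the data. For unperturbed data, this function is $\phi Z_0+O(\phi^2)$ with
$$Z_0=(\vartheta\bar J/\bar c^2,\ 0,\ \vartheta-1,\ 0).$$
The remaining conditions prescribe $\partial_t\phi(x_0)$, $\phi(x_1)$ and $(\dot p+\mathsf O_2)(x_1)$.

### 3.5 The operator equation

Let $\mathcal LV$ be the following list of linear parts, and let $\mathcal Y^\sigma$ be the product of the spaces shown. Entries containing $\Pi$ take values in gradient fields. The underlined terms are used in Section 4.

| Block | Entries of $\mathcal LV$ | Space |
|---|---|---|
| I | $\partial_t(a\partial_t\phi)+a\operatorname{div}(G\nabla\phi)-\underline{a\dot\rho}$ | $\mathcal H^{\sigma-1}(I_\pm)$ |
| | $\partial_t\phi(x_0)$, $\ [\partial_t\phi]+\underline{[\bar\rho]\xi}$ | $H^\sigma$ |
| | $[\phi]$, $\ \phi(x_1)$ | $H^{\sigma+1}$ |
| II | $\mathsf E(Z,\phi)$ | $\mathcal H^\sigma(I_-)$ |
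| | $Z(x_0)-\phi(x_0)Z_0$ | $H^\sigma$ |
| III | $\partial_t\kappa$, $\ \partial_ts$ | $\mathcal H^\sigma(I_+)$ |
| | $[\kappa]$, $\ [s]-\Theta-\underline{\mu\xi}$ | $H^\sigma$ |
| | $\partial_t\omega$ | $\mathcal H^{\sigma-1}(I_+)$ |
| | $[\omega]$ | $H^{\sigma-1}$ |
| IV | $\partial_tj+a\bar\rho\operatorname{div}(G\beta)$, $\ \partial_t\Pi\beta-\nabla g$ | $\mathcal H^{\sigma-1}(I_+)$ |
| | $[j]$, $\ \dot p(x_1)$, $\ \Pi[\beta]-\nu\nabla\xi$ | $H^\sigma$ |

For small $W\in\mathcal X^m$, let $q_W$ and $w_W$ be the corresponding $q$ and $w$. Define $\mathcal B_WV$ as follows. Its entry in the differential equation of block II is $\sum_i(B_i(t,q_W)-B_i(t,0))\partial_iZ$. Its entries in the differential equations of block III are $w_W\cdot\nabla(\kappa,s,\omega)$. Its other entries are zero.

Collect the data and all remaining terms in $\mathcal R(V)$. For small $V\in\mathcal X^m$, problem (1)–(2) is then equivalent to
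$$
(\mathcal L+\mathcal B_V)V=\mathcal R(V).\tag{13}
$$

**Lemma 3.** *If $r$ is small and $\|W\|_m,\|W'\|_m,\varepsilon\le r$, then*
$$
\begin{aligned}
\|\mathcal R(W)\|_{\mathcal Y^m}&\le C(\|W\|_m^2+\varepsilon),\\
\|\mathcal R(W)-\mathcal R(W')\|_{\mathcal Y^{m-1}}&\le Cr\|W-W'\|_{m-1},\\
\|\mathcal B_WV\|_{\mathcal Y^{\sigma-1}}&\le C\|W\|_m\|V\|_\sigma\qquad(\sigma=m-1,m),\\
\|(\mathcal B_W-\mathcal B_{W'})V\|_{\mathcal Y^{m-1}}&\le C\|W-W'\|_{m-1}\|V\|_m .
\end{aligned}
$$

*Proof.* Each $\mathsf O_i$ is a convergent power series in the Banach algebras $\mathcal H_1^m$ and $\mathcal H_1^{m-1}$. Together with (3), this gives the last two bounds.

By (7)–(12), the terms of $\mathcal R$ that do not involve the data are of four types:

1. Terms $\mathsf O_2$ and their traces, needed at most in $\mathcal H^m$ or $H^m$. The curl of such a trace is needed in $H^{m-1}$.
2. First derivatives of $\mathsf O_2$ and products $\mathsf O_1\nabla\mathsf O_1$, needed in $\mathcal H^{m-1}$.
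3. Products $\nabla\mathsf O_1\,\nabla\mathsf O_1$ from (8), needed in $\mathcal H^{m-1}$.
4. The analytic function $O(\xi^2)$ in $[\phi]$, needed in $H^{m+1}$.

The operator $\Pi$ is bounded on all these spaces. For each type, (3) gives the quadratic bound, and the difference bound with one derivative less. The entrance term is analytic in $\phi(x_0)$ and the data, and is treated in the same way.

Finally, the chain rule bounds $(b-\bar b)(X,y)$ in $C(I_\pm;H^m)\subset\mathcal H^{m-1}$ by $C\varepsilon$. It bounds the difference of two such terms in $C(I_\pm;H^{m-1})\subset\mathcal H^{m-2}$ by $C\varepsilon\|\xi-\xi'\|_{H^{m-1}}$. ∎

## 4. Proof of Theorem C

### 4.1 The determinant

For $k\in\mathbb R^2$ let $\lambda(x)=k\cdot G(x)k$. On $I_\pm$ consider the ODE system
$$
j'=a\bar\rho\lambda v,\qquad v'=g,\qquad(a\phi')'=a\lambda\phi+a\dot\rho,\qquad\kappa'=s'=0 .\tag{14}
$$
Given $(\phi_0,\xi)\in\mathbb R^2$, impose
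$$
\begin{aligned}
\text{at }x_0:&\quad\phi=\phi_0,\quad\phi'=v=s=0,\quad j=\vartheta\bar J\phi_0/\bar c^2,\quad\kappa=(\vartheta-1)\phi_0;\\
\text{at }x_*:&\quad[\phi]=[j]=[\kappa]=0,\quad[\phi']=-[\bar\rho]\xi,\quad[v]=\nu\xi,\quad[s]=\mu\xi+\Theta .
\end{aligned}\tag{15}
$$
Define
$$
D(k)=\det\frac{\partial(\phi(x_1),-\dot p(x_1))}{\partial(\phi_0,\xi)} .
$$
On a supersonic branch, let $D_0(k;x)=\phi(x)$ for the solution with $\phi_0=1$. Both functions are entire in $k$ and real analytic in the positions $x$, $x_*$, $x_1$.

Suppose $\mathcal LV=0$. Blocks II and III give $\omega\equiv0$, so $\beta=\nabla v$. For $k\in\Lambda_Q$, the coefficients of $\cos k_1y_1\cos k_2y_2$ solve (14)–(15) with $\phi(x_1)=\dot p(x_1)=0$. For $k=0$, the function $v$ does not enter the other equations, and we define it by (14)–(15). Hence the $k$-th mode of $V$ vanishes if $D(k)\neq0$.

### 4.2 The triangular part

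Obtain $\mathcal P$ from $\mathcal L$ by deleting the three underlined terms and replacing $\dot p(x_1)$ by $\dot p(x_1)+\operatorname{av}\xi$, where $\operatorname{av}$ denotes the mean. The table shows that $\mathcal C=\mathcal L-\mathcal P$ gains a derivative:
$$
\mathcal C:\mathcal X^{\sigma-1}\to\mathcal Y^\sigma\quad\text{is bounded}.\tag{16}
$$

**Lemma 4.** *Let $\|W\|_m$ be small and $\sigma\in\{m-1,m\}$, or let $W=0$ and $1\le\sigma\le m$. For each $f\in\mathcal Y^\sigma$, the equation $(\mathcal P+\mathcal B_W)V=f$ has a unique solution $V=\mathcal S_Wf\in\mathcal X^\sigma$. It satisfies $\|V\|_\sigma\le C\|f\|_{\mathcal Y^\sigma}$, uniformly in $W$.*

*Proof.* We solve the blocks in order. Each step has a unique solution, so parities are preserved.

*Block I* involves only $\phi$. For $k\ne0$, Lemma 2 applies to $Y=(|k|\phi_k,a\phi_k')$ with $A=1/a$ and $B=a\lambda/|k|^2$. The mode $k=0$ is found by integration. By (4) and the equation, $\phi_\pm\in\mathcal H_2^{\sigma+1}$.

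*Block II* is now a symmetrizable hyperbolic system for $Z_-$. Its source contains $\nabla\phi\in\mathcal H^\sigma$, and its initial value lies in $H^\sigma$. Lemma 1 gives $Z_-\in\mathcal H^\sigma_1$.

*Block III* consists of scalar transport equations with known values at $x_*$. Lemma 1 gives $\kappa,s\in\mathcal H_1^\sigma$ and $\omega\in\mathcal H_1^{\sigma-1}$. When $W=0$, we simply integrate in $t$.

*Block IV.* Write $\beta_+=\nabla v+\nabla^\perp\Delta^{-1}\omega$. For $k\neq0$, the pair $Y=(j_k,|k|v_k)$ solves the system of Lemma 2 with $A=a\bar\rho\lambda/|k|^2$ and $B=d_1>0$. The source consists of $f$ and of terms of the order of $\omega$ and $\nabla(\kappa,s,\phi)$, so it lies in $\mathcal H^{\sigma-1}$.

Since $d_2\neq0$, the entries $[j]$ and $\dot p(x_1)$ prescribe $j_k$ at both ends, with data in $H^\sigma$. The mean of $j$ is found by integrating from $x_*$. So (4) and the equations give $j,\beta\in\mathcal H_1^\sigma$.

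Finally, the mean of the exit condition determines $\operatorname{av}\xi$. The entry $\Pi[\beta]-\nu\nabla\xi$ determines $\nabla\xi\in H^\sigma$. ∎

### 4.3 The full linear problem

**Lemma 5.** *Suppose $D\neq0$ on $\Lambda_Q$. Let $\|W\|_m$ be small and $\sigma\in\{m-1,m\}$. For each $f\in\mathcal Y^\sigma$, the equation $(\mathcal L+\mathcal B_W)V=f$ has a unique solution in $\mathcal X^\sigma$, and $\|V\|_\sigma\le C\|f\|_{\mathcal Y^\sigma}$.*

*Proof.* By Lemma 4 and (16), the equation is equivalent to
$$V=\mathcal S_W\tilde f,\qquad(1+\mathcal C\mathcal S_W)\tilde f=f,\qquad\tilde f\in\mathcal Y^\sigma.$$

First let $W=0$. The operator $\mathcal C\mathcal S_0$ preserves Fourier modes and maps $\mathcal Y^\sigma$ boundedly into $\mathcal Y^{\sigma+1}$. So for large $R$, its norm on the part of $\mathcal Y^\sigma$ with frequencies $|k|\ge R$ is at most $\frac12$.

On each of the finitely many remaining modes, $\mathcal C\mathcal S_0$ is compact by the Arzelà–Ascoli theorem: the entry $a\dot\rho$ is bounded in $C^1(I_\pm)$, and the other nonzero entries are finite dimensional. Moreover $1+\mathcal C\mathcal S_0=\mathcal L\mathcal S_0$ is injective on that mode, by §4.1. The Fredholm alternative shows that $1+\mathcal C\mathcal S_0$ is invertible on $\mathcal Y^\sigma$.

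For general $W$, uniqueness in Lemma 4 at level $\sigma-1$ gives $\mathcal S_W-\mathcal S_0=-\mathcal S_0\mathcal B_W\mathcal S_W$. Thus $\mathcal C\mathcal S_0-\mathcal C\mathcal S_W$ is the composition
$$
\mathcal Y^\sigma\xrightarrow{\ \mathcal S_W\ }\mathcal X^\sigma\xrightarrow{\ \mathcal B_W\ }\mathcal Y^{\sigma-1}\xrightarrow{\ \mathcal S_0\ }\mathcal X^{\sigma-1}\xrightarrow{\ \mathcal C\ }\mathcal Y^\sigma .
$$
The derivative lost by $\mathcal B_W$ is recovered by $\mathcal C$, and the composition has norm at most $C\|W\|_m$. A Neumann series inverts $1+\mathcal C\mathcal S_W$, uniformly for small $W$. ∎

### 4.4 Sufficiency

Assume $D\ne0$ on $\Lambda_Q$. For $\|W\|_m\le r$, let $\mathcal TW$ solve $(\mathcal L+\mathcal B_W)\mathcal TW=\mathcal R(W)$. Lemmas 3 and 5 give
$$\|\mathcal TW\|_m\le C(\|W\|_m^2+\varepsilon)\le r,$$
provided that first $r$ and then $\varepsilon_0$ are chosen small. Also
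$$
(\mathcal L+\mathcal B_W)(\mathcal TW-\mathcal TW')=\mathcal R(W)-\mathcal R(W')-(\mathcal B_W-\mathcal B_{W'})\mathcal TW',
$$
so $\|\mathcal TW-\mathcal TW'\|_{m-1}\le Cr\|W-W'\|_{m-1}$.

The ball $\{\|W\|_m\le r\}$ is closed in $\mathcal X^{m-1}$, by Fatou's lemma applied to the dyadic blocks. For small $r$, the map $\mathcal T$ therefore has exactly one fixed point $V$ in this ball. Fixed points are the solutions of (13). Finally, $\|V\|_m\le C(r\|V\|_m+\varepsilon)$ gives $\|V\|_m\le C'\varepsilon$. This is structural stability.

We also record the regularity in $t$. Equations (7), (9) and (11) can be written as
$$\partial_tq=\sum\tilde B_i(t,q)\partial_iq+\tilde F(t,q)+\tilde F_1(t,q)(b-\bar b)(X,y).$$
Differentiate repeatedly in $t$ and use $H^{m-l}\cdot H^{m-1-i+l}\subset H^{m-1-i}$ for $0\le l\le i\le m-1$. By induction, $\partial_t^iq\in C(I_\pm;H^{m-i})$ for $i\le m$. Hence $q\in H^m(I_\pm\times\mathbb T)$.

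### 4.5 Necessity

Suppose $D(k)=0$ for some $k\in\Lambda_Q$. Choose $z\in\mathbb R^2$ outside the range of the map $(\phi_0,\xi)\mapsto(\phi(x_1),-\dot p(x_1))$. Perturb only the exit values of $(\Phi,-p)$, by $\epsilon z\cos k_1y_1\cos k_2y_2$.

If there were solutions with $\|V\|_m=O(\epsilon)$, then $\mathcal LV$ would equal this exit datum up to $O(\epsilon^2)$ in $\mathcal Y^{m-1}$. The $k$-th mode of $\omega$ would be $O(\epsilon^2)$, and the $k$-th mode of $V$ would solve (14)–(15) with errors $O(\epsilon^2)$. So $\epsilon z$ would lie within $O(\epsilon^2)$ of the range. This is false for small $\epsilon$.

For a purely supersonic flow, delete $\xi$, $I_+$, the jump conditions, and blocks III and IV. The same proof applies, with $D_0$ in place of $D$. ∎

## 5. Proofs of Theorems A and B

Call a family of backgrounds *uniform* if:

- $x_1-x_0$ and the $C^1(I_\pm)$ norms of $a,\bar\rho,\bar u,\bar c$ are bounded above;
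- $a,\bar\rho,\bar u,\bar c,|\delta|,\nu$ are bounded below by a positive constant.

The next lemma treats high frequencies and short nozzles together.

**Lemma 6.** *For a uniform family, let $\tau=\min(x_1-x_0,\ |k|^{-1})$. In each of the following cases there is $\tau_0>0$ such that the determinant ($D_0$ or $D$) is nonzero whenever $\tau\le\tau_0$:*

1. *the backgrounds are purely supersonic;*
2. *they are shocks with $\mu\ge\mu_0>0$;*
3. *they are shocks with $x_1-x_*\ge l_0>0$.*

*Proof.* Suppose the determinant vanishes. Then (14)–(15) has a nontrivial solution with zero exit values. In case 1, put $\xi=0$ and $I_-=[x_0,x_1]$. Set
$$\Gamma=|\xi|+\|\dot\rho\|_\infty,\qquad \mathsf n^2=\int_{x_0}^{x_1}(\phi'^2+|k|^2\phi^2)\,dx .$$

*The potential.* Since $\phi(x_1)=0$, we have $\|\phi\|_\infty^2\le\tau \mathsf n^2$. Multiplying the equation for $\phi$ by $\phi$ and integrating gives $\mathsf n^2\le C\|\phi\|_\infty\Gamma$. Hence
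$$\mathsf n\le C\tau^{1/2}\Gamma,\qquad|\kappa|\le\|\phi\|_\infty\le C\tau\Gamma .$$

*The supersonic side.* On $I_-$ we have $s=0$. Put $\tilde j=j-a\bar\rho\kappa/\bar u$. By (5),
$$\tilde j'=a\bar\rho\lambda v+O(|\kappa|),\qquad v'=-|d_1|\tilde j-\bar u\phi/\delta .$$
So $\mathcal E=|d_1|\tilde j^2+a\bar\rho\lambda v^2$ satisfies $\mathcal E'\le C\mathcal E+C\mathcal E^{1/2}(|\kappa|+|k||\phi|)$. Gronwall's inequality gives $|j|\le C(\|\phi\|_\infty+\mathsf n)$. Integrating the equation for $v$ gives the same bound for $v$. Thus
$$
\eta:=\|\phi\|_\infty+\|(j,v)\|_{L^\infty(I_-)}\le C\tau^{1/2}\Gamma .\tag{17}
$$
In case 1 we have $\Gamma\le C\eta$. So $\eta=0$ for small $\tau$, a contradiction.

*The subsonic side.* By (15), (6) and $\dot p(x_1)=0$,
$$
j(x_*)=O(\eta),\quad v(x_*+)=\nu\xi+O(\eta),\quad s=\mu\xi+O(\eta),\quad j(x_1)=-\frac{d_3}{d_2}\mu\xi+O(\eta).\tag{18}
$$
Also $v'=d_1j+O(|\xi|+\eta)$, with $d_1>0$.

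Let $k\ne0$. At an interior maximum of $j$ we have $v=0$ and $v'\le0$, so $j\le C(|\xi|+\eta)$ there. Minima are treated in the same way. If $k=0$, then $j$ is constant. In all cases
$$\|j\|_{L^\infty(I_+)}\le C(|\xi|+\eta),$$
and so $\Gamma\le C(|\xi|+\eta)$. For small $\tau$, (17) now gives $\eta\le C\tau^{1/2}|\xi|$. Hence $\xi\neq0$, and we normalize $\xi=1$.

Now $|j|+|v'|\le C$ on $I_+$. So there is a uniform $c_1>0$ such that $v\ge\nu/2$ on $[x_*,x_*+l]$, where $l=\min(c_1,x_1-x_*)$.

Suppose we are in case 2 and $l=x_1-x_*$. Then $j$ is nondecreasing on $I_+$, so $j(x_1)\ge-C\tau^{1/2}$. This contradicts (18) for small $\tau$.

In all remaining situations, $l$ is bounded below. For small $\tau$ we then have $\tau=|k|^{-1}$, and $j(x_*+l)-j(x_*)\ge C^{-1}\tau^{-2}l$. This contradicts $|j|\le C$. ∎

**Proof of Theorem B.** By Lemma 6, $D_0(k;x_1)\neq0$ if $x_1-x_0\le\tau_0$ or $|k|\ge1/\tau_0$. Only finitely many $k\in\Lambda_Q$ remain. For each of them, $D_0(k;\cdot)$ is analytic on $[x_0,x']$ and equals $1$ at $x_0$, so it has finitely many zeros. Apply Theorem C. The regularity was proved in §4.4. ∎

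**Proof of Theorem A(a).** For small $L_0$ these background shocks exist, form a uniform family, and have $\mu\ge\mu_0>0$. Decrease $L_0$ so that $L_0\le\tau_0$. By Lemma 6, $D$ has no zero in $\mathbb R^2$. Apply Theorem C. ∎

**Proof of Theorem A(b).** We first show that
$$
D(0)>0\qquad\text{if }\vartheta=0\text{ and }\mu\ge0 .\tag{19}
$$
For $(\phi_0,\xi)=(1,0)$, the solution is $\phi=1$, $\kappa=-1$, $j=s=0$. It has $\dot p=0$.

For $(\phi_0,\xi)=(0,1)$, the solution vanishes on $I_-$. On $I_+$ it has $j=\kappa=0$, $s=\mu$, and
$$(a\phi')'=\frac{a\bar\rho}\delta(\phi-\bar h\mu),\qquad\phi(x_*)=0,\qquad\phi'(x_*)=-[\bar\rho]<0 .$$
As long as $\phi\le0$, the function $a\phi'$ is nonincreasing. So $\phi<0$ on $(x_*,x_1]$. By (6), $D(0)=(d_3\mu-d_4\phi)(x_1)>0$. This proves (19).

By case 3 of Lemma 6, $D(k)\neq0$ for $|k|\ge R:=1/\tau_0$. Now $\Lambda_{\zeta Q}=\zeta^{-1}\Lambda_Q$. For $\zeta\le\zeta_1$, only the finitely many nonzero $k\in\Lambda_Q$ with $|k|<R\zeta_1$ can give a zero. For each of them, $z\mapsto D(zk)$ is entire and is nonzero for large real $z$, so it has finitely many real zeros. Apply Theorem C. ∎

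**Proof of Theorem A(c).** Adjoin the limiting configuration $x_*=x_1=\hat x$. The family is then parametrized analytically by a compact interval. It is uniform and has $\mu\ge\mu_0>0$. By Lemma 6, only finitely many $k\in\Lambda_Q$ can give a zero of $D$.

When $x_1=x_*$, the solution with $(\phi_0,\xi)=(0,1)$ has exit values $(\phi,-\dot p)=(0,d_3\mu)$. Therefore
$$
D(k)\big|_{x_1=x_*}=d_3\,\mu\,D_0(k;x_*).\tag{20}
$$
At $\hat x$ this is nonzero, by Theorem C. So each of the finitely many relevant $D(k)$ is a nonzero analytic function of the parameter, and has finitely many zeros. ∎

## 6. Proof of Theorem D

Let $a\equiv1$ and $x_0=0$, and fix the upstream entropy. The idea is that a long transverse wave slowly shifts the phase of a plasma oscillation.

**The background.** Put $\mathsf y=(B,E,J)$, with $B=u^2/2+h$ and $J=\rho u$. Supersonic branches solve
$$\mathsf y'=\mathsf F(\mathsf y)=(E,\ \rho(B,J)-\bar b,\ 0),\qquad\partial_B\rho=\rho/\delta<0 .$$
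For fixed $J$ with $J/\bar b>c(\bar b)$, this is a Newton equation with a nondegenerate center at $\rho=\bar b$, $E=0$.

Nearby orbits are periodic. Their frequency $\Omega$ is a smooth function of the energy $H$ and of $J$, up to the center. Regard $\Omega$ as a function of $\mathsf y$. At the centers,
$$\partial_B\Omega=0,\qquad\Omega^2=\frac{\bar b}{J^2/\bar b^2-c(\bar b)^2}.$$
Hence $\partial_J\Omega<0$ near a center.

Take as background a nonconstant orbit $\bar{\mathsf y}$ close to a center. Near this orbit use coordinates $(\theta,\mathsf I)$, where $\mathsf I=(H,J)$, in which the flow is $\theta'=\Omega(\mathsf I)$, $\mathsf I'=0$.

**The case $\vartheta=0$.** Let $\phi_0=1$ and $\lambda=|k|^2$. By (14)–(15), the vector $Y=(\phi-1,\phi',j)$ satisfies
$$
Y'=d\mathsf F(\bar{\mathsf y})Y+\lambda f,\qquad f=(0,\phi,\bar\rho v),\qquad v'=\frac1{\bar u}+du(Y),
$$
with $Y(0)=0$ and $v(0)=0$. Put $\dot\theta=d\theta(Y)$, $\dot{\mathsf I}=d\mathsf I(Y)$ and $\dot\Omega=d\Omega(Y)=O(|\dot{\mathsf I}|)$. Then
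$$
\dot{\mathsf I}'=\lambda\,d\mathsf I(f),\quad\dot\Omega'=\lambda\,d\Omega(f),\quad\dot\theta'=\dot\Omega+\lambda\,d\theta(f),\quad Y=\frac{\dot\theta}\Omega\bar{\mathsf y}'+O(|\dot{\mathsf I}|).\tag{21}
$$

Fix $A>0$. We work on $0\le x\le L=A\lambda^{-1/3}$ and let $\lambda\to0$. The $O$-terms below may depend on $A$.

Let $\mathsf M(x)=1+\sup_{[0,x]}|Y|$. Then $|f|\le CL\mathsf M$, and (21) gives $\mathsf M(x)\le1+C\lambda L^2\int_0^x\mathsf M$. Hence $\mathsf M\le e^{CA^3}$. It follows that
$$\dot\theta=O(1),\qquad|\dot{\mathsf I}|+|\dot\theta'|=O(\lambda^{1/3}).$$
In particular $du(Y)=\dot\theta\,\bar u'/\Omega+O(\lambda^{1/3})$, and integration by parts shows that $\int_0^xdu(Y)=O(1)$. Writing $\operatorname{av}$ for the mean over one period, we obtain
$$v=x\operatorname{av}(1/\bar u)+O(1).$$

Now $\dot\Omega'=\lambda(\bar\rho\,\partial_J\Omega\,v+O(1))$. Integrating twice and using (21) gives
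$$\dot\theta=-c_2\lambda x^3+O(\lambda^{1/3}),\qquad c_2=-\tfrac16\operatorname{av}(\bar\rho\,\partial_J\Omega)\operatorname{av}(1/\bar u)>0 .$$
Therefore
$$
D_0(k;x)=1-\frac{c_2}\Omega\lambda x^3\bar E(x)+O(\lambda^{1/3}).
$$

Choose $A$ with $c_2A^3\max\bar E>2\Omega$. Then choose $k=(k_1,0)$ with $k_1>0$ small, and let $x_*$ be the last point of $[0,L]$ at which $\bar E$ attains its maximum. We have $\bar E(x_*)>0$ and $D_0(k;x_*)<0$. Since $D_0(k;0)=1$, there is an exceptional length for $\ell_1=\pi/k_1$.

Next place a shock at $x_*$, and take $x_1$ slightly larger than $x_*$. By (19) and (20), $D(k)<0<D(0)$. So $D(zk)=0$ for some $z\in(0,1)$. By Theorem C, this shock is not structurally stable when $\ell_1=\pi/(zk_1)$.

**The case $\vartheta=1$.** Take $k=0$. Then $Y=(\phi,\phi',j)$ solves $Y'=d\mathsf F(\bar{\mathsf y})Y$ with $Y(0)=(1,0,\bar J/\bar c^2)$. The quantity $\dot\Omega$ is constant, equal to the value of $\partial_B\Omega+\bar J\partial_J\Omega/\bar c^2$ at $x=0$. This is negative for an orbit close to the center. Hence
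$$D_0(0;x)=\dot\Omega\,x\bar E(x)/\Omega+O(1),$$
which changes sign. ∎
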